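\documentclass[prd,amsmath,amssymb,notitlepage,onecolumn]{revtex4-2}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{The Hawking spectrum of dynamical black holes beyond the quasistatic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An evaporating black hole is usually assigned the spectrum of the Schwarzschild black hole with its instantaneous mass. We go beyond this approximation for a massless Weyl field on the four-dimensional ingoing Vaidya metric, with backscattering included. If the mass decreases linearly, at any rate, we show that the late radiation at null infinity in every regular state is given exactly by a two-temperature formula, and we obtain the corresponding luminosity. For an arbitrary decreasing mass function we prove that the same formula gives the instantaneous outgoing spectrum with an error of order $MM''$, uniformly down to zero evaporation rate. No smallness of $M'$ is required. For Hawking's evaporation law this determines the first correction to the quasistatic spectrum: the temperature is multiplied by $1-12M'$, and the angular number $j+1/2$ in the greybody factor by $1+3M'$.
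\end{abstract}

\maketitle

\section{Introduction}

The prediction that black holes radiate \cite{hawking} is derived on a stationary background, yet its chief consequence is that the background cannot remain stationary. The usual remedy is to treat the evaporating object as a sequence of Schwarzschild black holes, each emitting the greybody spectrum appropriate to its mass \cite{page}. Most estimates of black hole lifetimes rest on this approximation, and it is natural to ask what it leaves out.

The standard setting for this question is the ingoing Vaidya metric
\be\label{vaidya}
ds^2=-\left(1-\frac{2M(v)}{r}\right)dv^2+2\,dv\,dr+r^2d\Omega^2\ .
\ee
Dahal and Simovic \cite{ds} argued that the near-horizon region of a slowly evaporating black hole is described by \eqref{vaidya} with a linear mass function, and that it is conformal to Rindler space. They concluded that $T=1/8\pi M(v)$ to leading order in $M'$.

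More is known in two directions. When $M$ is linear, Hiscock computed the flux in a two-dimensional reduction \cite{hiscock}. The metric then has a homothety, which separates the wave equation \cite{hwe,csb} and defines a conformally invariant surface gravity \cite{jk,ns}. Temperatures have been extracted from Bogoliubov coefficients for linear evaporation \cite{dm,sa} and for self-similar collapse \cite{hwe,gmkb}. When $M$ is arbitrary, the peeling of null rays gives an approximately Planckian flux if the surface gravity varies slowly \cite{blsv}. Dilho Alves \cite{alves} has extended the derivation of Fredenhagen and Haag \cite{fh} to Vaidya backgrounds by a Duhamel comparison with a frozen Schwarzschild evolution, so that $M'$ is part of the error. To our knowledge, neither line of work gives the four-dimensional flux at a finite evaporation rate, or the term of order $M'$ in the spectrum for a general mass function.

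In this work we obtain both. Write $\mu=-M'$ and measure frequencies in units of $1/M$. We show that the outgoing occupation number of the partial wave $k=j+1/2$ of a Weyl field is
\be\label{N}
N_k(\omega;\mu)=\Gamma_k\,n_\kappa(\omega)+(1-\Gamma_k)\,n_\mu(\omega)\ ,\qquad n_\kappa(\omega)\equiv\frac{1}{e^{2\pi\omega/\kappa}+1}\ ,
\ee
where
\be\label{kappa}
\kappa=\frac{D(1+D)}{8}\ ,\qquad D\equiv\sqrt{1+16\mu}\ ,
\ee
and $\Gamma_k(\omega;\mu)$ is a Schwarzschild--de Sitter greybody factor at a shifted angular momentum. For linear evaporation \eqref{N} is exact at late times on future null infinity. For a general mass function its error is of order $MM''$. The surface gravity \eqref{kappa} is the known one \cite{ns}, and two-temperature spectra are familiar from de Sitter black holes \cite{gh}. What is new is that \eqref{N} is the spectrum of an asymptotically flat evaporating black hole, together with its error bound and its consequences. Our method follows \cite{fh,alves} in tracing a wave packet backward, but we compare with the tangent linear Vaidya metric instead of the Schwarzschild metric. As in \cite{bachelot,hafner}, fermions are convenient because their conserved norm is positive.

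The paper proceeds as follows. In Section \ref{sec2} we set up the problem and state the main estimate. In Section \ref{sec3} we compare propagation on a general Vaidya background with the linear case. In Section \ref{sec4} we complete the proof, and derive the luminosity and the slow-evaporation expansion. Section \ref{sec5} treats bosons and Section \ref{sec6} discusses the scope of the results. Estimates on the radial equation are collected in the Appendix. We set $G=c=\hbar=k_{\rm B}=1$ and write $\jb{x}=1+|x|$ for a real number $x$.

\section{Conformal geometry and Vaidya}\label{sec2}

Let $M>0$ be twice continuously differentiable on $v_1\le v\le v_0$, with
\be\label{hyp}
0\le\mu\le\mu_*\ ,\qquad |MM''|\le\epsilon\ .
\ee
The constant $\mu_*$ need not be small. In the coordinates
\be
\tau=\int_{v_0}^v\frac{dv}{M}\ ,\qquad \rho=\frac1z=\frac rM\ ,
\ee
the interval becomes $-S\le\tau\le0$ and the metric is exactly
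\be\label{conf}
ds^2=r^2\left(-P\,d\tau^2-2\,d\tau\,dz+d\Omega^2\right)\ ,\qquad P=z^2-2z^3+2\mu(\tau)z\ .
\ee
Time enters the conformal geometry only through $\mu$, and $d\mu/d\tau=-MM''$. Outgoing radial null rays obey
\be\label{ray}
\frac{d\rho}{d\tau}=\frac F2\ ,\qquad F\equiv\rho^2P=1-\frac2\rho+2\mu\rho\ .
\ee

We call the spacetime with $\mu\equiv\mu_0=\mu(0)$ the {\it tangent} spacetime and mark its quantities with a subscript $0$. It is conformally static for $0<z<z_+=(1+D)/4$, with $D$ evaluated at $\mu_0$. The surface gravities $|\partial_zP_0|/2$ are $\kappa=z_+^2+\mu_0$ at $z_+$, which is \eqref{kappa}, and $\mu_0$ at $z=0$. To first order $1/z_+=2(1+4M')$, the Rindler horizon of \cite{ds}. Define $x$ by $dx=-dz/P_0$ with $x=0$ at $z=1/4$. The outgoing rays of the tangent spacetime are the lines of constant $y=\tau-2x$.

In the true spacetime we label each outgoing ray by the value of $y$ that it has at $\tau=0$. This defines $z(\tau,y)$, and the radial part of the bracket in \eqref{conf} becomes $-2z_y\,d\tau\,dy$. Past null infinity $\scri^-$ lies at $y=-\infty$.

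The Weyl equation is conformally invariant and separates in spinor harmonics \cite{bw}. For each $k=1,2,\dots$ there are $2k$ partial waves, each obeying
\be\label{weyl}
\partial_\tau a=-q\,b\ ,\qquad\partial_yb=q\,a\ ,\qquad q=k\sqrt{z_y/2}\ .
\ee
The outgoing component $a$ is a half-density in $y$, the ingoing component $b$ is a half-density in $\tau$, and $\partial_\tau|a|^2+\partial_y|b|^2=0$. We fix one partial wave and denote the quantum fields by $\hat a,\hat b$.

The state is specified on the surface $\Sigma$ formed by the cone $v=v_1$ and the part of $\scri^-$ with $v>v_1$. If $\hat c$ is the field smeared with the conjugate of $f\in L^2(\Sigma)$, then $\langle\hat c^\dagger\hat c\rangle=(f,\mathsf Gf)$, and the anticommutation relations give $0\le\mathsf G\le1$. The vacuum on a null line with future-directed affine coordinate $U$ is the projection
\be\label{Pi}
\Pi(U,U')=\frac{i}{2\pi(U-U'+i0)}\ .
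\ee
Let $\rho_*=1/z_+(\mu_*)$. We call a state {\it regular} if
\begin{enumerate}
\item[(i)] on $\scri^-$ the kernel of $\mathsf G$ is $\Pi(v,v')$;
\item[(ii)] on the cone, with $U=-\rho$, its kernel differs from $\Pi(U,U')$ by at most a constant $G_0$ for $\rho,\rho'\in[\rho_*/2,4]$.
\end{enumerate}
The first condition says that nothing is sent in after $v_1$. The second is the short-distance (Hadamard) requirement for one partial wave on a null line, and it replaces a model of the collapse. Nothing else is assumed about the state.

In the tangent spacetime, $(a,b)=e^{-i\omega(\tau+y)/2}(A(x),B(x))$ solves \eqref{weyl} if
\be\label{rad}
A'=i\omega A-WB\ ,\qquad B'=-i\omega B-WA\ ,\qquad W=k\sqrt{P_0}\ .
\ee
The `out' mode is the solution with
\be
(A,B)\sim(\mathcal Te^{i\omega x},0)\quad(x\to-\infty)\ ,\qquad(A,B)\sim(e^{i\omega x},\mathcal Re^{-i\omega x})\quad(x\to+\infty)\ .
\ee
The greybody factor $\Gamma_k=|\mathcal T|^2=1-|\mathcal R|^2$ is even in $\omega$. Take a smooth amplitude $\varphi(\omega)$ of unit norm, compactly supported away from $\omega=0$. Let $(a_0,b_0)$ be the superposition of out modes with weight $\varphi\,d\omega/\sqrt{2\pi}$, and put
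\be
\alpha(y)=\int\frac{d\omega}{\sqrt{2\pi}}\,\mathcal T\varphi\,e^{-i\omega y}\ ,\qquad\beta(\tau)=\int\frac{d\omega}{\sqrt{2\pi}}\,\mathcal R\varphi\,e^{-i\omega\tau}\ .
\ee
Then $b_0(\tau,+\infty)=0$ and $b_0(\tau,-\infty)=\beta(\tau)$. We show in the Appendix that $\alpha$ and $\beta$ are Schwartz functions and that, for every $p$,
\be\label{decay}
\|a_0(\tau,\cdot)-\alpha\|_2+\|b_0(\tau,\cdot)\|_\infty\le C\jb\tau^{-p}\qquad(\tau\le0)\ ,
\ee
all uniformly for $0\le\mu_0\le\mu_*$.

The instantaneous outgoing particle is defined by continuing $M$ along its tangent for $v>v_0$ and asking for the occupation of the packet $\varphi$ as $\tau\to\infty$. By current conservation its annihilation operator is
\be\label{c}
\hat c=\int\overline{a_0(0,y)}\,\hat a(0,y)\,dy+\int_0^\infty\overline{\beta(\tau)}\,\hat b(\tau,-\infty)\,d\tau\ .
\ee
This involves only the field on the cone $v=v_0$ and the incoming vacuum, so it measures the state reached at $v_0$. Our main estimate is the following. {\it Under the conditions \eqref{hyp}, for every regular state and every $p$,}
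\be\label{main}
\left|\langle\hat c^\dagger\hat c\rangle-\int d\omega\,|\varphi(\omega)|^2N_k(\omega;\mu_0)\right|\le C\left(\epsilon+S^{-p}\right)\ ,
\ee
{\it where $C$ depends only on $k$, $\varphi$, $\mu_*$, $G_0$ and $p$.} At $\mu_0=0$ the function $n_{\mu_0}$ is the step function. All constants below have the same dependence as $C$.

\section{Vaidya is Close to Linear Vaidya}\label{sec3}

Set $S_0=\min(S,\epsilon^{-1/4})$. We may assume that $S_0$ is large, since otherwise \eqref{main} holds trivially with a large $C$.

\subsection{Null Rays}

Since $F\le0$ for $\rho\le\rho_*$ and $F>0$ for $\rho\ge3$, a ray traced backward stays in $\rho\ge\rho_*$, and stays in $\rho\le3$ once it is there. In particular, on every cone,
\be\label{qL2}
\|q\|_2^2=\frac{k^2}{2}\int z_y\,dy\le\frac{k^2}{2\rho_*}\ .
\ee

Let $\bar\mu=\max(\mu,\mu_0)$. Subtracting the two versions of \eqref{ray} gives
\be
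\partial_\tau(\rho-\rho_0)=(zz_0+\bar\mu)(\rho-\rho_0)+(\mu-\mu_0)\tilde\rho\ ,
\ee
where $\tilde\rho=\rho_0$ if $\mu\ge\mu_0$ and $\tilde\rho=\rho$ otherwise. The difference vanishes at $\tau=0$, so
\be
|\rho-\rho_0|(\tau)\le\int_\tau^0\epsilon|\tau'|\,\tilde\rho(\tau')\,e^{-\int_\tau^{\tau'}\bar\mu}\,d\tau'\ .
\ee
Both $\rho$ and $\rho_0$ satisfy $\partial_\tau\rho\le\frac12+\bar\mu\rho$. The product of the last two factors is therefore at most $\max(\rho,\rho_0)(\tau)+|\tau|/2$. We divide by $\rho\rho_0$, and then integrate $\partial_\tau\ln z_y=-(z-3z^2+\mu)$ along both rays, to find
\be\label{dz}
|z-z_0|\le C\epsilon\jb\tau^3\ ,\qquad\left|\ln(z_y/z_{0y})\right|\le C\epsilon\jb\tau^4\ ,
\ee
uniformly in $y$. Because $\epsilon S_0^4\le1$, it follows that
\be\label{dq}
z_y\le Cz_{0y}\ ,\qquad|q-q_0|\le C\epsilon\jb\tau^4q_0\qquad(-S_0\le\tau\le0)\ .
\ee

Near the horizon the rays converge exponentially to the past. For $x\le0$ we have $d\ln F_0/dx=2(z_0^2+\mu_0)\ge1/8$, so
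\be\label{exp0}
z_{0y}=P_0/2\le Ce^{-(y-\tau)/16}\qquad(y\ge\tau)\ .
\ee
At $\tau=-S_0$ the tangent rays with $y\ge-S_0/2$ are thus exponentially close to $1/z_+\le2$. By \eqref{dz} the true rays have $\rho\le3$ there, and hence at all earlier times. From \eqref{ray},
\be\label{peel}
\partial_\tau\ln|\rho_y|=z^2+\mu\ ,
\ee
which is at least $1/9$ on these rays. Together with \eqref{dq} and \eqref{exp0} this gives
\be\label{exp1}
z_y\le Ce^{-(y-\tau)/16}\qquad(y\ge-S_0/2,\ \ -S\le\tau\le-S_0)\ .
\ee
On the initial cone the rays $y\ge-S_0/2$ consequently fill an interval of $[\rho_*,3]$ of length
\be\label{delta}
\delta\le Ce^{-S_0/32}\ .
\ee

We also need the relation between $y$ and the affine coordinate $U=-\rho(-S,y)$. Put $\lambda=\ln(dU/dy)$. Integrating \eqref{peel} and differentiating in $y$,
\be
\lambda'(y)=-z_0(0,y)^2-\mu_0-2\int_{-S}^0zz_y\,d\tau\ .
\ee
The first two terms use the fact that $\rho_0$ depends only on $\tau-y$. The same fact gives $2\int_{-\infty}^0z_0z_{0y}\,d\tau=z_+^2-z_0(0,y)^2$, so
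\be
\lambda'(y)+\kappa=2\int_{-\infty}^0z_0z_{0y}\,d\tau-2\int_{-S}^0zz_y\,d\tau\ .
\ee
On $-S_0\le\tau\le0$ the integrands differ by at most $C\epsilon\jb\tau^4z_{0y}$. Moreover $\int_{-\infty}^0\jb\tau^4z_{0y}\,d\tau\le C\jb y^4$, as one sees by splitting at $\tau=-2|y|$ and using $\int z_{0y}\,d\tau\le z_+$ and \eqref{exp0}. The earlier parts are bounded by \eqref{exp0} and \eqref{exp1}. For $y\ge-S_0/2$ we obtain
\be\label{lambda}
|\lambda'|\le C\ ,\qquad|\lambda'+\kappa|\le C\left(\epsilon\jb y^4+e^{-S_0/32}\right)\ .
\ee

\subsection{Wave Packets}

Let $(a,b)$ be the solution of \eqref{weyl} for $\tau\le0$ with $a(0,y)=a_0(0,y)$ and $b(\tau,+\infty)=0$. It exists and is unique, because $b=-\int_y^\infty qa$ turns \eqref{weyl} into an ordinary differential equation in $L^2(dy)$ whose generator is bounded by \eqref{qL2}. By current conservation, $\hat c$ is the field on $\Sigma$ smeared with
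\be
f=\big(a(-S,\cdot),\,h\big)\ ,
\ee
where $h=b(\tau,-\infty)$ for $\tau<0$ and $h=\beta$ for $\tau>0$.

Suppose that $(a_1,b_1)$, with $b_1(\tau,+\infty)=0$, solves the two equations \eqref{weyl} up to sources $f_1$ and $f_2$. Write $\Delta a=a-a_1$, $\Delta b=b-b_1$ and $J(\tau)=\|f_1\|_2+\|f_2\|_1$. Then
\be
\partial_\tau|\Delta a|^2+\partial_y|\Delta b|^2=-2\,{\rm Re}\left(\overline{\Delta a}f_1+\overline{\Delta b}f_2\right)\ ,\qquad\|\Delta b\|_\infty\le\|q\|_2\|\Delta a\|_2+J\ .
\ee
Integration in $y$ gives $|\Delta b(\tau,-\infty)|^2-\partial_\tau\|\Delta a\|_2^2\le CJ\|\Delta a\|_2+2J^2$. We integrate over $[\tau_1,\tau_2]$ and absorb $\sup\|\Delta a\|_2$ on the left:
\be\label{stab}
\|\Delta a(\tau_1)\|_2^2+\int|\Delta b(\tau,-\infty)|^2d\tau\le C\left[\|\Delta a(\tau_2)\|_2^2+\Big(\int J\,d\tau\Big)^2+\int J^2d\tau\right]\ .
\ee

On $[-S_0,0]$ take $(a_1,b_1)=(a_0,b_0)$. The sources are $(q-q_0)b_0$ and $-(q-q_0)a_0$, so by \eqref{dq}
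\be
J\le C\epsilon\jb\tau^4\left(\|b_0\|_\infty+\|a_0-\alpha\|_2+\|q_0\alpha\|_1\right)\ .
\ee
The first two terms in the bracket decay faster than any power by \eqref{decay}. So does the third, since $\alpha$ is rapidly small for $y<\tau/2$ and $q_0$ is exponentially small for $y>\tau/2$. Hence $J\le C\epsilon\jb\tau^{-2}$, and this stage contributes an error $O(\epsilon)$ in norm.

On $[-S,-S_0]$ take $b_1=0$ and $a_1=\tilde\alpha$, the restriction of $\alpha$ to $y\ge-S_0/2$. The initial mismatch is $O(\epsilon+S_0^{-p})$. The only source is $-q\tilde\alpha$, and \eqref{exp1} gives $J\le Ce^{-|\tau|/64}$. Let $\tilde\beta$ be the restriction of $\beta$ to $\tau>-S$. Since $\beta$ is rapidly small for $\tau<-S_0$, the two stages combine to
\be\label{data}
\big\|f-(\tilde\alpha,\tilde\beta)\big\|\le C\left(\epsilon+S_0^{-p}\right)\ .
\ee

\section{The Spectrum of Vaidya}\label{sec4}

\subsection{Conformal Vacua}

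Because $\|\mathsf G\|\le1$, we may replace $f$ by $(\tilde\alpha,\tilde\beta)$ at the cost \eqref{data}. We first show that the two pieces are uncorrelated and that each sees the vacuum.

As a function of $U$, $\tilde\alpha$ is supported in an interval of length $\delta$. Let $\chi$ be the indicator function of the concentric interval of length $\sqrt\delta$. Since $\|\tilde\alpha\|_1\le\sqrt\delta$, the kernel \eqref{Pi} gives $\|(1-\chi)\Pi\tilde\alpha\|\le C\delta^{1/4}$. Split $\tilde\alpha=g_1+g_2$ with $g_1=\chi\Pi\tilde\alpha$. Then $(1-\Pi)g_1$ and $\Pi g_2$ are both $O(\delta^{1/4})$. On the support of $\chi$, condition (ii) says that $\mathsf G-\Pi$ has norm at most $G_0\sqrt\delta$. Thus $(g_1,(1-\mathsf G)g_1)$ and $(g_2,\mathsf Gg_2)$ are $O(\sqrt\delta)$. The inequalities $\mathsf G^2\le\mathsf G$ and $(1-\mathsf G)^2\le1-\mathsf G$ now imply $\mathsf G\tilde\alpha=g_1+O(\delta^{1/4})$. The function $g_1$ lives on the cone and is orthogonal to $\tilde\beta$. Using (i) and \eqref{delta},
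\be\label{split}
\langle\hat c^\dagger\hat c\rangle=(\tilde\alpha,\Pi_U\tilde\alpha)+(\tilde\beta,\Pi_v\tilde\beta)+O(\epsilon+S_0^{-p})\ .
\ee

In a coordinate $y$ with $dU/dy=e^\lambda$, the vacuum kernel for half-densities is $\frac12\delta(y-y')$ plus $i/2\pi$ times the principal value of
\be
K_\lambda(y,y')=\frac{e^{[\lambda(y)+\lambda(y')]/2}}{\int_{y'}^ye^{\lambda}}\ .
\ee
For $\lambda=-\kappa y$ we have $K_\lambda=\kappa/[2\sinh(\kappa(y-y')/2)]$, and the vacuum is the Fourier multiplier $\frac12-\frac12\tanh(\pi\omega/\kappa)=n_\kappa(\omega)$. Now let $|\lambda_1'|,|\lambda_2'|\le\Lambda$ and $d=|y-y'|$. Directly from the definition,
\be
|K_{\lambda_i}|\le\frac{\Lambda}{1-e^{-\Lambda d}}\le\Lambda+\frac1d\ ,\qquad\left|\ln\frac{K_{\lambda_1}}{K_{\lambda_2}}\right|\le\frac d2\sup|\lambda_1'-\lambda_2'|\ ,
\ee
with the supremum taken between $y'$ and $y$. Therefore
\be\label{kernel}
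|K_{\lambda_1}-K_{\lambda_2}|\le\tfrac12(1+\Lambda d)\sup|\lambda_1'-\lambda_2'|\ .
\ee

On the cone we apply \eqref{kernel} with \eqref{lambda}. On $\scri^-$ we have $dv/d\tau=M$, so $\lambda'=-\mu(\tau)$ and $|\lambda'+\mu_0|\le\epsilon|\tau|$. In both cases the error grows only polynomially and is integrated against Schwartz functions. Removing the cutoffs from $\tilde\alpha$ and $\tilde\beta$ costs $O(S_0^{-p})$, and \eqref{split} becomes
\be
\langle\hat c^\dagger\hat c\rangle=\int d\omega\,|\varphi|^2\left(|\mathcal T|^2n_\kappa+|\mathcal R|^2n_{\mu_0}\right)+O(\epsilon+S_0^{-p})\ .
\ee
Since $p$ is arbitrary and $S_0^{-4p}\le\epsilon^p+S^{-4p}$, this proves \eqref{main}. If the second term of \eqref{c} is dropped, the same proof applies with $\beta$ cut off at $\tau=0$. It then describes the field on the cone $v=v_0$ alone, with no continuation of $M$.

\subsection{Null Infinity}

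Now let $M=-\mu v$ for $v_1\le v\le0$, with any $\mu>0$, and let spacetime be flat for $v>0$. The limit $\tau\to\infty$ is then the cone $v=0$, and the radiation must still cross the flat region to reach $\scri^+$. Since $\rho\sim e^{2\mu x}$ at large $x$ and $M\propto e^{-\mu\tau}$, the ray $y$ meets this cone at the Bondi time
\be\label{uy}
u=v-2r\propto-e^{-\mu y}\ .
\ee

In the flat region \eqref{weyl} holds with $(\tau,y)\to(v,u)$ and $q=k/(v-u)$. Let $g$ be smooth and compactly supported in $u<0$, and let $g_{(i)}$ be its $i$-fold antiderivative vanishing near $u=0$. Substitution shows that
\be\label{flat}
a=\sum_{i=0}^k\frac{c_i\,g_{(i)}}{(v-u)^i}\ ,\qquad b=\sum_{i=1}^k\frac ik\,\frac{c_i\,g_{(i)}}{(v-u)^i}\ ,\qquad c_0=1\ ,\quad c_{i+1}=\frac{k^2-i^2}{i+1}\,c_i\ ,
\ee
is a solution. It has data $g$ on $\scri^+$ and vanishes near $u=0$. It also has no data on the part $v>0$ of $\scri^-$, because $g_{(i)}=O(|u|^{i-1})$. This is Huygens' principle: the radiation at $u<0$ depends only on the field on the cone $v=0$.

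The map from $g$ to $a|_{v=0}$ commutes with dilations. A half-density of frequency $\omega$ in $y$ is $(-u)^{\sigma-1}$ with $\sigma=\frac12+i\omega/\mu$. By the Chu--Vandermonde identity the map multiplies it by
\be
{}_2F_1(-k,k;\sigma;1)=\prod_{i=1}^k\frac{\sigma-i}{\sigma+i-1}\ ,
\ee
which has modulus one. The flat region therefore changes only the phase of $\varphi$.

A dilation of the packet toward $u=0$ is a translation in $\tau$ and $y$, so it is equivalent to increasing $S$. We apply \eqref{main} with $\epsilon=0$ and $S\to\infty$. The admissible amplitudes are dense and $\|\mathsf G\|\le1$, so the limit extends to every square-integrable packet. Hence {\it in every regular state, and at every evaporation rate, the late-time correlator $\langle\hat a^\dagger\hat a\rangle$ on $\scri^+$ converges weakly to the multiplier $N_k(\omega;\mu)$ in the frequency conjugate to $y$.}

By \eqref{uy}, $\partial_y=\mu|u|\,\partial_u$. The transmitted radiation therefore has the temperature
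\be\label{temp}
T=\frac{D(1+D)}{16\pi M}\ ,\qquad M=\mu|u|\ ,
\ee
in Bondi time. Equation \eqref{uy} also shows that the vacuum on $\scri^+$, restricted to $u<0$, is the multiplier $n_\mu$. The flux is measured relative to this vacuum, so each partial wave of the limiting state carries $T_{yy}=\int_{-\infty}^\infty\omega\,(N_k-n_\mu)\,d\omega/2\pi$. Summing over partial waves gives its exact luminosity,
\be\label{lum}
\mathcal L(u)=\frac{1}{\pi\mu^2u^2}\sum_{k=1}^\infty2k\int_0^\infty d\omega\,\omega\,\Gamma_k(\omega;\mu)\left[\frac1{e^{2\pi\omega/\kappa}+1}-\frac1{e^{2\pi\omega/\mu}+1}\right]\ .
\ee
The sum converges, as shown in the Appendix, and it is positive because $\kappa>\mu$. As $\mu\to0$ at fixed $M$, each term tends to the corresponding term of Page's luminosity \cite{page}. A single channel with $\Gamma=1$ gives $(\kappa^2-\mu^2)/48\pi\mu^2u^2$, the $u^{-2}$ behaviour known in two dimensions \cite{hiscock}.

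The Appendix also gives $\Gamma_k\ge{\rm sech}^2(kI)$, where
\be\label{I}
I=\int_0^{z_+}\frac{dz}{\sqrt P}=\frac{2}{\sqrt D}\,\mathbf K\!\left(\frac{1+D}{2D}\right)
\ee
and $\mathbf K$ is the complete elliptic integral as a function of its parameter. Consequently
\be
u^2\mathcal L\ge\frac{\kappa^2-\mu^2}{48\pi\mu^2}\sum_{k=1}^\infty2k\,{\rm sech}^2(kI)\ .
\ee
For large $\mu$ we have $\kappa/\mu\to2$ and $I\sim\mathbf K(\frac12)\mu^{-1/4}$, so $u^2\mathcal L$ grows at least as $\sqrt\mu$. The quasistatic law $\mathcal L\propto M^{-2}$ would instead have it decay as $\mu^{-2}$.

\subsection{Slow Evaporation}

The function $F$ is of Mannheim--Kazanas type, and such metrics are conformally related to Schwarzschild--de Sitter metrics \cite{schmidt}. Here the relation is an affine change of $z$. With $\gamma=\sqrt{1+12\mu}$ and $z=\gamma\zeta+(1-\gamma)/6$,
\be
P=\gamma^3\left(\zeta^2-2\zeta^3-H^2\right)\ ,\qquad H^2=\frac{(\gamma-1)^2(1+2\gamma)}{108\gamma^3}\ .
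\ee
Rescaling $x$ by $\gamma^2$ turns \eqref{rad} into the radial equation for a black hole of unit mass with cosmological constant $3H^2$. For every $\mu$, therefore,
\be\label{sds}
\Gamma_k(\omega;\mu)=\Gamma^{\rm SdS}_{k/\sqrt\gamma}\left(\omega/\gamma^2;H\right)\ .
\ee

For small $\mu$ we have $H=\mu+O(\mu^2)$ and $\kappa=\gamma^2/4+O(\mu^2)$. At fixed nonzero frequency $\Gamma^{\rm SdS}$ differs from the Schwarzschild factor $\Gamma^{\rm S}$ by $O(H^2)$, as we prove in the Appendix. For $\omega>0$ the term $n_\mu$ is exponentially small.

Now take Hawking's law $M'\propto-M^{-2}$. Then $|MM''|=2\mu^2$ increases with time, so $\epsilon=2\mu_0^2$. Suppose that $S\ge\mu_0^{-\theta}$ for some $\theta>0$, and choose $p\ge2/\theta$. Equation \eqref{main} shows that packets of positive frequency are occupied according to
\be\label{first}
N_k(\omega)=\left[1+3M'\left(k\,\partial_k+4\omega\,\partial_\omega\right)\right]\frac{\Gamma^{\rm S}_k(\omega)}{e^{8\pi\omega}+1}+O(M'^2)\ .
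\ee
The same holds for any mass function with $\epsilon=O(\mu_0^2)$. Equivalently, the black hole emits the Schwarzschild spectrum with the replacements
\be\label{repl}
T=\frac1{8\pi M}\ \to\ \frac{1-12M'}{8\pi M}\ ,\qquad j+\tfrac12\ \to\ \left(j+\tfrac12\right)(1+3M')\ ,
\ee
where the greybody factor is that of the mass $1/8\pi T$. The temperature of \cite{ds} is the zeroth-order term. The first replacement depends on our normalization of time, which is that of \eqref{temp}. The second does not.

\section{Bosonic fields}\label{sec5}

The exact formula extends to bosons if the state is specified by its modes. On the linear Vaidya background, the master field of a massless scalar ($s=0$) or of the Maxwell field ($s=1$) obeys \cite{csb}
\be
\psi''+\left(\omega^2-P\left[l(l+1)+2(1-s^2)z\right]\right)\psi=0\ ,
\ee
which defines a transmission probability $\Gamma_l$. Put the modes leaving the horizon in the vacuum of $U=-e^{-\kappa y}$, and the modes from $\scri^-$ in the vacuum of $v$, with no correlation between them. They then have Bose distributions at the temperatures $\kappa/2\pi$ and $\mu/2\pi$, and the occupation on the cone $v=0$ is \eqref{N} with Bose factors.

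In the flat region \eqref{flat} is replaced by
\be
\psi=\sum_{i=0}^l\frac{(l+i)!}{i!\,(l-i)!}\,\frac{g_{(i)}}{(v-u)^i}\ .
\ee
This again has no data on $\scri^-$ for $v>0$. On $v=0$ it multiplies $(-u)^{\sigma}$, with $\sigma$ now imaginary, by the phase $\prod_{i=1}^l(\sigma-i)/(\sigma+i)$. Each real partial wave thus contributes
\be
\mathcal L_l(u)=\frac1{2\pi\mu^2u^2}\int_0^\infty d\omega\,\omega\,\Gamma_l\left[\frac1{e^{2\pi\omega/\kappa}-1}-\frac1{e^{2\pi\omega/\mu}-1}\right]
\ee
to the luminosity. We have not proved \eqref{main} for bosons, since our argument uses the bound $\mathsf G\le1$.

\section{Discussion}\label{sec6}

We have found the Hawking spectrum of the ingoing Vaidya black hole to all orders in $M'$, with an error controlled by $MM''$. The quantum state follows the tangent linear Vaidya metric, which gives a quantitative form to the suggestion of \cite{ds} that this metric has a universal role. The quasistatic Schwarzschild description is the zeroth order of the result. The next order is \eqref{first}, and for rapid evaporation the quasistatic luminosity has the wrong dependence on the rate.

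These results concern a test field on a prescribed background. A self-consistent geometry departs from \eqref{vaidya} at first order in the evaporation rate \cite{apt}, and carries an outgoing flux in the far region, so \eqref{repl} is the part of the correction due to the Vaidya term. For a nonlinear mass function, \eqref{main} describes the instantaneous particles \eqref{c}, and we have not followed them through the later far-zone geometry. The estimate holds for each partial wave and away from zero frequency, while the total luminosity \eqref{lum} is that of the limiting state. Its divergence at $u=0$ lies where the semiclassical description is not expected to hold. Natural next steps are the bosonic version of \eqref{main} and the rotating case, where the metric \eqref{conf} has no direct analogue.

\section*{Appendix}

We first construct the solutions $e^{i\omega x}(A_\pm,B_\pm)$ of \eqref{rad} with $(A_\pm,B_\pm)\to(1,0)$ as $x\to\pm\infty$. Throughout, $\omega$ lies in a compact set not containing $0$, we write $\mu$ for $\mu_0$, and the bounds are uniform for $0\le\mu\le\mu_*$.

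For $x\le0$ the potential decays exponentially by \eqref{exp0}. Volterra iteration shows that $A_--1$, $B_-$ and all their $\omega$-derivatives are $O(e^{-c|x|})$ for some $c>0$.

For $x\ge0$ we have $d\rho/dx\ge\frac12+2\mu\rho$, so $z\le Ce^{-\mu x}/\jb x$. The derivative $W^{(n)}=k(-P\partial_z)^n\sqrt P$ equals $\sqrt P$ times a polynomial in $(z,\mu)$ with no monomial of degree below $n$. Hence
\be\label{symb}
|W^{(n)}|\le C_n\,z^{1/2}(z+\mu)^{n+1/2}\le C_n'\jb x^{-n-1}\ .
\ee
The ratio $m=B_+/A_+$ obeys
\be\label{ric}
m'=-2i\omega m-W(1-m^2)\ .
\ee
Define $m_{(0)}=0$ and $m_{(i+1)}=-[m_{(i)}'+W(1-m_{(i)}^2)]/2i\omega$, where the $i$ in the denominator is the imaginary unit. By induction, each iterate obeys bounds like \eqref{symb}, and the $n$th solves \eqref{ric} up to a residual $R_n=O(x^{-n-1})$. The correction $e=m-m_{(n)}$ satisfies
\be
e(x)=-\int_x^\infty e^{2i\omega(x'-x)}\left[W\left(2m_{(n)}e+e^2\right)-R_n\right]dx'\ .
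\ee
Since $Wm_{(n)}=O(x^{-2})$, this is a contraction for large $x$ in the norm $\sup x^n|e|$. Each $\omega$-derivative costs at most one power of $x$, while derivatives in $k$ or $x$ cost none. The solution of \eqref{ric} that is $O(1/x)$ is unique, and $n$ is arbitrary. Thus $m$ is smooth in $(\omega,k)$, its $\omega$-derivatives are $O(1/x)$, and $m^{(n)}=O(x^{-n-1})$. Finally $A_+=\exp\int_x^\infty Wm$, so $A_+-1$, $B_+$ and their $\omega$-derivatives are $O(1/\jb x)$. The linear system extends these bounds to all $x\ge0$.

If $(A,B)$ solves \eqref{rad}, so does $(\bar B,\bar A)$. The out mode is therefore
\be
\mathcal Te^{i\omega x}(A_-,B_-)=e^{i\omega x}(A_+,B_+)+\mathcal Re^{-i\omega x}(\bar B_+,\bar A_+)\ .
\ee
Current conservation gives $1/\mathcal T=\bar A_+A_--\bar B_+B_-$ and $|\mathcal T|\le1$. Hence $\mathcal T$ and $\mathcal R$ are smooth with uniform bounds, and $\alpha,\beta$ are Schwartz. Integrating by parts in $\omega$, using the left side for $x\le0$ and the right side for $x\ge0$, we find
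\begin{align}
|a_0-\alpha|+|b_0|&\le C\jb y^{-p}e^{-c|x|}&&(y\ge\tau)\ ,\\
|a_0|\le C\left(\jb y^{-p}+\jb\tau^{-p}\jb x^{-1}\right)\ ,\quad|b_0|&\le C\left(\jb y^{-p}+\jb\tau^{-p}\right)&&(y\le\tau)\ .
\end{align}
For $\tau\le0$ these imply \eqref{decay}. The same representation shows that $a_0$ tends in $L^2$ to the free packet with amplitude $\varphi$ as $\tau\to+\infty$.

Next we show that $\Gamma^{\rm SdS}=\Gamma^{\rm S}+O(H^2)$. Here $W_H=k(\zeta^2-2\zeta^3-H^2)^{1/2}$, and we place $x=0$ at $\zeta=1/4$. Being a rescaling of $W$, it satisfies \eqref{symb}. In terms of $m_\pm=B_\pm/A_\pm$ at $x=0$,
\be
\Gamma=\frac{(1-|m_+|^2)(1-|m_-|^2)}{|1-\bar m_+m_-|^2}\ ,
\ee
and $|m_\pm|$ is bounded away from $1$. On $x\le0$ the potential depends smoothly on $H^2$ with an exponentially decaying derivative, so $m_-$ changes by $O(H^2)$. On $x\ge0$ we claim that $\Delta W=W_H-W_{H=0}$ satisfies
\be\label{dW}
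|\Delta W^{(n)}|\le C_nH^2\jb x^{1-n}\ .
\ee
When $Hx$ exceeds a small fixed constant, this follows from \eqref{symb}. Otherwise the equation $(1/\zeta)'=1-2\zeta-H^2/\zeta^2$ shows that $\zeta$ is comparable to $1/\jb x$, and Gronwall's inequality gives $|\Delta\zeta|\le CH^2\jb x$. Since $W_H^{(n)}$ is $\zeta^{n+1}$ times a smooth function of $(\zeta,H^2/\zeta^2)$, the claim follows. Subtracting the two versions of \eqref{ric} gives
\be
\Delta m(0)=\int_0^\infty e^{2i\omega x}\,\Delta W\,(1-m_H^2)\exp\left[-\int_0^xW_{H=0}\,(m_H+m_{H=0})\right]dx\ .
\ee
The non-oscillating factor obeys \eqref{dW} and vanishes at infinity with its derivatives. Three integrations by parts leave boundary terms $O(H^2)$ and an integrand $O(H^2\jb x^{-2})$. Thus $m_+$, and hence $\Gamma$, changes by $O(H^2)$.

Last, we bound $\Gamma_k$ at fixed $\mu>0$ and any real $\omega$. For the solution $e^{i\omega x}(A_+,B_+)$ put $Z=|A|^2+|B|^2$ and $X+iY=2\bar AB$. Then $Z^2-X^2-Y^2=1$, with $Z(+\infty)=1$ and $Z(-\infty)=2/\Gamma_k-1$. In the variable $\xi=\int W\,dx$, whose range has length $kI$, Eq.~\eqref{rad} gives
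\be
Z_\xi=-2X\ ,\qquad Z_{\xi\xi}=4\left(Z-\omega Y/W\right)\ .
\ee
The first equation implies $|\partial_\xi\,{\rm arccosh}\,Z|\le2$, and so $\Gamma_k\ge{\rm sech}^2(kI)$. This is a bound of the type found in \cite{visser}.

The second equation implies $Z_{\xi\xi}\ge2Z$ on the interval where $W\ge2|\omega|$. The zeros of $P$ are simple, so the complement of this interval has $\xi$-length at most $C|\omega|$, and $Z$ changes there by at most a factor $e^{2C|\omega|}$. If $kI>C|\omega|$, then at one end of the interval $Z\ge\cosh[(kI-C|\omega|)/\sqrt2]$, because $Z\ge1$ everywhere. In all cases we obtain
\be
\Gamma_k\le4\,e^{C'|\omega|-kI/\sqrt2}\ .
\ee
Since $\Gamma_k\le\Gamma_k^{\,\theta}$ for $0<\theta\le1$, choosing $\theta<2\pi/\kappa C'$ shows that \eqref{lum} converges.

\end{document}
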